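\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\tran}{^{\mathsf T}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{On fixed sparse graphs with finite-time consensus\\ for every number of agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Known sparse topologies that average exactly, for an arbitrary number $n$ of agents, change the graph from round to round. We show that one fixed graph suffices. For all $n$ and $\tau$, we construct a doubly stochastic matrix $W$ with $W^\tau=\frac1n\one\one\tran$ and at most $54n^{1/\tau}$ nonzero entries in each row and column. The bound cannot be lowered below $n^{1/\tau}$, even by time-varying graphs. In particular, bounded degree and $\lceil\log_2n\rceil$ rounds are attainable for every $n$, which answers a question posed by Delvenne, Carli and Zampieri in 2007. The matrix can also be chosen to be an expander with an order-optimal consensus rate. For undirected networks, we obtain exact averaging in $O(\log n)$ rounds from a one-peer schedule of constant period on a graph of maximum degree three. On the new fixed graphs, Gradient Tracking, Exact Diffusion and EXTRA converge with stepsize and error bounds that do not involve $\tau$.
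\end{abstract}

\section{Introduction}

In decentralized optimization, $n$ agents solve
\begin{equation}\label{eq:prob}
\underset{x\in\R^d}{\text{minimize}}\quad f(x)=\frac1n\sum_{i=1}^nf_i(x),
\end{equation}
where only agent $i$ has access to $f_i$. The agents would like to multiply their iterates by $J=\frac1n\one\one\tran$, but can only afford sparse doubly stochastic matrices. A topology has \emph{finite-time consensus} if finitely many of these cheap steps multiply to $J$ exactly.

When $n=p^\tau$, a single matrix does this: the de Bruijn matrix has $p$ nonzero entries per row, and its $\tau$th power is $J$. Delvenne, Carli and Zampieri \cite{DCZ} proved that this is optimal. They left open whether a time-invariant finite-time strategy of given degree exists for an arbitrary number of agents. Later constructions reached arbitrary $n$ by using a different graph in each round \cite{NJYU,Takezawa,Jiang}. In these constructions, the number of links that an agent must maintain grows with $n$. The individual graphs may also be disconnected, so optimization methods need a separate analysis. Nguyen, Jiang, Ying and Uribe \cite{NJYU} gave one for Gradient Tracking, with a stepsize of order $\tau^{-2}$, and raised the corresponding question for EXTRA and Exact Diffusion.

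\paragraph{Contributions}
Our main result, Theorem~\ref{thm:static}, is that time variation is unnecessary. For every $n$ and $\tau$, an explicit fixed matrix reaches exact consensus in $\tau$ rounds, with degree within a factor $54$ of the lower bound for all time-varying sequences. For a further constant factor in the degree, the same matrix contracts disagreement by any prescribed constant in every round. Thus one graph can have bounded degree, arbitrary order, finite-time consensus, and a consensus rate independent of $n$.

Such a matrix cannot be symmetric. Theorem~\ref{thm:periodic} is the undirected counterpart. On a network of maximum degree three, a constant number of weighted matchings, repeated cyclically, give exact consensus in $O(\log n)$ rounds.

Finally, Gradient Tracking, Exact Diffusion and EXTRA run on the new fixed graphs with a stepsize independent of $n$ and $\tau$ (Theorem~\ref{thm:opt}).

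\paragraph{Outline}
Section~\ref{sec:related} reviews earlier topologies, and Section~\ref{sec:ftc} contains the constructions. Sections~\ref{sec:alg} and~\ref{sec:analysis} describe and analyze the optimization methods. Auxiliary proofs are in the appendices.

\section{Related work}\label{sec:related}

Earlier sparse roots of $J$ include de Bruijn matrices and other matrices with equal nonzero weights; see \cite{DCZ,Trefois} and the overview in \cite{Jiang}. With equal weights, every prime factor of $n$ must divide the degree (Proposition~\ref{prop:nec}). For prime $n$, only the complete graph remains.

Among time-varying topologies, one-peer hyper-cubes \cite{Shi} and one-peer exponential graphs \cite{Ying} average exactly when $n$ is a power of two. Hyper-cuboids \cite{NJYU} exist for all $n$, but are sparse only if $n$ has small prime factors. The Base-$(k+1)$ graphs of Takezawa et al.\ \cite{Takezawa} use $k$ peers per round and at most $2\log_{k+1}n+2$ rounds for every $n$. They are the closest earlier result for arbitrary $n$. Jiang et al.\ \cite{Jiang} give factorizations of $J$ adapted to clusters. Ding et al.\ \cite{Ding} use $\lceil\log_2n\rceil$ one-peer rounds, with a second variable at each agent. Table~\ref{tab} compares the main constructions.

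A different line of work gives up exactness and seeks a consensus rate independent of $n$, through expanders or the EquiTopo graphs of Song et al.\ \cite{Song}.

We borrow several tools. Expansion comes from the iterated $2$-lifts of Bilu and Linial \cite{BL}, with the signings of Marcus, Spielman and Srivastava \cite{MSS}. The undirected construction uses ideas from perfect-shuffle networks \cite{Stone} and cube-connected cycles \cite{PV}, and the weighted exchange between two averaged populations from \cite{Takezawa}. The new ingredient is the passage from $2^t$ agents to any number of agents in Section~\ref{sec:tree}.

\begin{table}[t]
\caption{Topologies with finite-time consensus. ``Links'' is the largest number of distinct neighbors of an agent over all rounds. The parameter $b\ge2$ is any power of two.}\label{tab}
\centering\small
\begin{tabular}{lcccc}\toprule
Topology & Size $n$ & Links & Schedule & Rounds\\\midrule
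de Bruijn \cite{DCZ} & power of $p$ & $\le2p$ & fixed & $\log_pn$\\
Hyper-cube, exponential \cite{Shi,Ying} & power of $2$ & $\Theta(\log n)$ & varying, one peer & $\log_2n$\\
Hyper-cuboid \cite{NJYU} & any & up to $n-1$ & varying & $\le\log_2n$\\
Base-$(k+1)$ \cite{Takezawa} & any & $\Omega(\log n)$ & varying, $k$ peers & $\le2\log_{k+1}n+2$\\\midrule
Theorem~\ref{thm:static} & any & $\le54b$ & fixed & $\le\lceil\log_bn\rceil$\\
Theorem~\ref{thm:periodic} & any & $\le3$ & period $O(1)$, one peer & $O(\log n)$\\\bottomrule
\end{tabular}
\end{table}

\section{Finite-time consensus}\label{sec:ftc}

\paragraph{Notation}
Throughout, $n\ge2$, and doubly stochastic matrices are nonnegative. We write $J_r=\frac1r\one\one\tran\in\R^{r\times r}$ and $J=J_n$. The \emph{degree} $\deg W$ is the largest number of nonzero entries in a row or column of $W$. The \emph{consensus rate} of a doubly stochastic $W\in\R^{r\times r}$ is $\rho(W)=\|W-J_r\|_2$.

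\subsection{Definition and necessary conditions}

\begin{definition}
A doubly stochastic matrix $W\in\R^{n\times n}$ has finite-time consensus in $\tau\ge1$ rounds if $W^\tau=J$.
\end{definition}

The next proposition gives the benchmarks for our construction. It also rules out the usual candidates: equal weights, symmetric or circulant matrices, and expanders of large girth. Part (a) is from \cite{DCZ}. The proof is in Appendix~\ref{app:ftc}.

\begin{proposition}\label{prop:nec}
Let $W\in\R^{n\times n}$ be doubly stochastic with $\deg W\le\nu$. Then
\begin{equation}\label{eq:rank}
(\rank W-1)\,\rho(W)^2\ge n/\nu-1.
\end{equation}
If $W^\tau=J$, the following also hold.
\begin{enumerate}
\item[(a)] $\nu\ge n^{1/\tau}$. The same is true whenever $J$ is a product of $\tau$ matrices of degree at most $\nu$.
\item[(b)] If $qW$ is integral for a positive integer $q$, then every prime factor of $n$ divides $q$.
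\item[(c)] If $W$ is normal, then $W=J$.
\item[(d)] If $n\ge3$, the undirected graph underlying $W$ has a cycle of length three or four.
\end{enumerate}
\end{proposition}

\subsection{Lifted de Bruijn graphs}

Let $N=2^t$ with $t\ge1$, and index $\R^N$ by $[N]=\{0,\dots,N-1\}$. For $0\le i\le t$, a \emph{block of length $2^i$} is a set $\{a2^i,\dots,(a+1)2^i-1\}\subseteq[N]$ with $a$ an integer. Define
\[
U_i=\{h\in\R^N:\ h\text{ is constant on every block of length }2^i\},
\]
and put $U_i=U_t$ for $i>t$. Then $\R^N=U_0\supset U_1\supset\dots\supset U_t=\operatorname{span}(\one)$. We reach consensus by moving along this chain.

\begin{lemma}\label{lem:core}
Let $s\ge1$ be an integer and $g\ge1$ a power of two. There is a doubly stochastic $R\in\R^{N\times N}$ such that $2^sgR$ is integral, $\rho(R)\le2/\sqrt g$, and $RU_i\subseteq U_{i+s}$ for all $i\ge0$.
\end{lemma}

\begin{proof}
The de Bruijn matrix $D$ is given by
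\[
(Dh)(u)=\tfrac12h(\lfloor u/2\rfloor)+\tfrac12h(N/2+\lfloor u/2\rfloor).
\]
It is doubly stochastic and satisfies $DU_i\subseteq U_{i+1}$. We construct a doubly stochastic $E$ with $gE$ integral, $\rho(E)\le2/\sqrt g$ and $EU_i\subseteq U_i$. Then $R=D^sE$ has all the required properties, because $R-J_N=D^s(E-J_N)$.

If $g=1$, take $E=I$. If $N\le g$, take $E=J_N$. Otherwise we use the following theorem from \cite{MSS}: for $g\ge2$, the edges of any $g$-regular bipartite graph can be signed so that the signed adjacency matrix has spectral norm at most $2\sqrt{g-1}$.

Start with the $g\times g$ all-ones matrix $M_g$. Given an $r\times r$ zero-one matrix $M_r$ with row and column sums $g$, sign its nonzero entries according to this theorem. Form $M_{2r}$ by replacing the entries $+1$, $-1$ and $0$ with
\[
\begin{bmatrix}1&0\\0&1\end{bmatrix},\qquad
\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
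\begin{bmatrix}0&0\\0&0\end{bmatrix}.
\]
On vectors with $h(2u)=h(2u+1)$, the matrix $M_{2r}$ acts as $M_r$. On their orthogonal complement, it acts as the signed matrix. By induction, $E=M_N/g$ preserves every $U_i$ and has $\rho(E)\le2\sqrt{g-1}/g$.
\end{proof}

\subsection{Distributing agents over a binary tree}\label{sec:tree}

We want $n$ agents to simulate $N$ vertices, each of mass $\kappa=n/N$. Since $\kappa$ need not be an integer, some agents must be shared between vertices. The sharing has to be sparse, and it has to respect the spaces $U_i$. We achieve both by passing rounding errors along a binary tree.

Make $[N]$ a tree with root $0$, in which the parent of $v\ge1$ is $v^-=\lfloor v/2\rfloor$. The depth $j(v)$ equals $j\ge1$ exactly when $2^{j-1}\le v<2^j$. A vertex of depth $j$ has $c_j$ children, where $c_0=1$, $c_t=0$, and $c_j=2$ otherwise.

\begin{lemma}\label{lem:carry}
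Let $\kappa\ge1$ with $\kappa N$ an integer. There are integers $m_0,\dots,m_t$ with $\lfloor\kappa\rfloor\le m_j<\kappa+2$, and numbers $e_{-1},\dots,e_t\in[0,1)$ with $e_{-1}=e_t=0$, such that
\begin{equation}\label{eq:carry}
m_j-c_je_j=\kappa-e_{j-1}\quad(0\le j\le t),\qquad\sum_{v\in[N]}m_{j(v)}=\kappa N.
\end{equation}
\end{lemma}

\begin{proof}
For $j=t,\dots,1$, let $m_j$ and $e_{j-1}$ be the integer and fractional parts of $\kappa+c_je_j$. Set $m_0=\kappa+e_0$. This gives the first identity and the bounds. Sum that identity over all vertices. An edge between depths $j$ and $j+1$ contributes $-e_j$ to each side, so the second identity follows. It implies that $m_0$ is an integer too.
\end{proof}

In words, a vertex of depth $j$ hosts $m_j$ agents, lends mass $e_j$ to each child, and borrows $e_{j-1}$ from its parent. It is left with mass exactly $\kappa$. For example, $n=11$ and $N=8$ give $(m_0,m_1,m_2,m_3)=(2,1,2,1)$ and $(e_0,e_1,e_2)=(\frac58,\frac18,\frac38)$.

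Call $K\in\R^{N\times N}$ \emph{radial} if all its row sums are equal and
\[
(Kh)(v)=\alpha_jh(v^-)+\beta_jh(v)+\gamma_j\sum_{w\text{ child of }v}h(w),\qquad j=j(v),
\]
with coefficients that depend only on the depth. The first term is absent at the root.

\begin{lemma}\label{lem:radial}
If $K$ is radial, then $KU_i\subseteq U_{i-1}$ for all $i\ge1$. If also $\gamma_j=0$ for all $j$, then $KU_i\subseteq U_i$ for all $i\ge0$.
\end{lemma}

\begin{proof}
Put $i'=i-1$ in the first case and $i'=i$ in the second. The claim is trivial if $i'=0$. If $i\ge t$, it follows from the equal row sums. Otherwise, let $h\in U_i$ and let $\mathcal B$ be a block of length $2^{i'}$. We show that $Kh$ is constant on $\mathcal B$.

Suppose $0\in\mathcal B$. The rows indexed by $\mathcal B$ involve only vertices below $2^i$, and $h$ is constant on these. The row sums are equal, so $Kh$ is constant on $\mathcal B$.

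Suppose $0\notin\mathcal B$. All vertices of $\mathcal B$ then have the same depth, and hence the same coefficients. The set $\mathcal B$ lies in one block of length $2^i$, and so does its set of parents. In the first case, its children, if any, also form one such block. Hence each term of $Kh$ is constant on $\mathcal B$.
\end{proof}

Both constructions below use the matrix
\begin{equation}\label{eq:K0}
(K_0h)(v)=e_{j-1}h(v^-)+(\kappa-e_{j-1})h(v),\qquad j=j(v).
\end{equation}
It is radial with row sums $\kappa$, and it preserves every $U_i$ by Lemma~\ref{lem:radial}.

\subsection{Fixed graphs of arbitrary order}

\begin{theorem}\label{thm:static}
Let $n\ge2$, and let $b\ge2$ and $g\ge1$ be powers of two. There is a doubly stochastic $W\in\R^{n\times n}$ such that
\[
\deg W\le27bg,\qquad\rho(W)\le\frac2{\sqrt g},\qquad W^\tau=J\ \text{ for every }\tau\ge1\text{ with }b^\tau\ge n/2.
\]
\end{theorem}

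\begin{proof}
Choose $N=2^t$ with $N\le n<2N$, and apply Lemma~\ref{lem:carry} with $\kappa=n/N$. Then $m_j\in\{1,2,3\}$. Place $m_{j(v)}$ agents at each vertex $v$, which uses all $n$ agents. Define $Z\in\R^{N\times n}$ column by column. If agent $a$ is at a vertex $v$ of depth $j$, set
\[
Z_{ua}=\begin{cases}
(\kappa-e_{j-1})/m_j&\text{if }u=v,\\
e_j/m_j&\text{if $u$ is a child of $v$},\\
0&\text{otherwise}.
\end{cases}
\]
The matrix $Z$ is nonnegative. Its row sums are $\kappa$, and by \eqref{eq:carry} its column sums are $1$. Take $R$ from Lemma~\ref{lem:core} with $2^s=2b$, and define
\begin{equation}\label{eq:W}
W=\kappa^{-1}Z\tran RZ.
\end{equation}
The row and column sums of $Z$ show that $W$ is doubly stochastic.

\emph{Consensus rate.} The squared spectral norm of a nonnegative matrix is at most its largest row sum times its largest column sum. Thus $\|Z\|_2^2\le\kappa$. Also $\kappa^{-1}Z\tran J_NZ=J$. Therefore
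\[
\rho(W)=\kappa^{-1}\|Z\tran(R-J_N)Z\|_2\le\rho(R)\le2/\sqrt g.
\]

\emph{Finite-time consensus.} For $h\in\R^N$, the vector $Z\tran h$ gives every agent at $v$ the same value,
\[
(K_1h)(v)=\frac1{m_j}\Big((\kappa-e_{j-1})h(v)+e_j\sum_{w\text{ child of }v}h(w)\Big),\qquad j=j(v).
\]
By \eqref{eq:carry}, $K_1$ is radial with row sums $1$. If every agent at each vertex $v$ holds $y(v)$, then multiplication by $Z$ produces $K_0y$. Hence $ZZ\tran=K_0K_1$, and Lemma~\ref{lem:radial} gives
\[
ZZ\tran U_i\subseteq U_{i-1},\qquad RZZ\tran U_i\subseteq U_{i+s-1}\qquad(i\ge1).
\]
Now write
\[
W^\tau=\kappa^{-\tau}Z\tran(RZZ\tran)^{\tau-1}RZ.
\]
The range of $RZ$ lies in $U_s$. So the range of $(RZZ\tran)^{\tau-1}RZ$ lies in $U_{1+\tau(s-1)}$. If $2b^\tau\ge n$, then $1+\tau(s-1)\ge t$, and this space consists of constant vectors. Since $Z\tran\one=\one$, every column of $W^\tau$ is constant. Each column sums to $1$, so $W^\tau=J$.

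\emph{Degree.} We may assume $N\ge2b$, since otherwise $n<4b$. Say that agent $a$ \emph{meets} vertex $u$ if $Z_{ua}>0$. Each row and column of $R$ has at most $2bg$ nonzero entries, and each column belongs to $U_s$.

Consider a row of $W$. Its agent meets only its own vertex and that vertex's children. Two siblings index identical rows of $R$. So the corresponding row of $Z\tran R$ has at most $4bg$ nonzero entries. Each vertex meets at most six agents, which gives the bound $24bg$.

Consider a column of $W$. Its agent meets at most three vertices. For each of them, the corresponding column of $R$ is supported on at most $g$ blocks of length $2b$. An agent that meets such a block is placed in the block or at one of its at most $b$ parents. There are at most $3(2b+b)=9b$ such agents, which gives the bound $27bg$.
\end{proof}

For $g=1$, formula \eqref{eq:W} is fully explicit, with $R=D^s$ and rational weights. The signing theorem is needed only for the bound on $\rho$.

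\begin{corollary}\label{cor:opt}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] For every $\tau\ge1$, the least degree of a doubly stochastic $W$ with $W^\tau=J$ lies between $n^{1/\tau}$ and $54n^{1/\tau}$.
\item[(b)] For every $\nu\ge54$, some doubly stochastic $W$ has $\deg W\le\nu$, $W^{\lceil\log_2n\rceil}=J$ and $\rho(W)\le21/\sqrt\nu$. If $n\ge2\nu$, every doubly stochastic matrix of degree at most $\nu$ has consensus rate at least $1/\sqrt{2\nu}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), take $g=1$ and a power of two $b\in[n^{1/\tau},2n^{1/\tau})$. For (b), take $b=2$ and a power of two $g\in(\nu/108,\nu/54]$. The lower bounds follow from Proposition~\ref{prop:nec}(a) and \eqref{eq:rank}.
\end{proof}

For a degree budget $\nu\ge54$, taking $g=1$ and $b\in(\nu/54,\nu/27]$ gives at most $\lceil(1+O(1/\log\nu))\log_\nu n\rceil$ rounds, against the lower bound $\log_\nu n$. This answers the question of \cite{DCZ} for these $\nu$, with nonnegative weights and with both in-degree and out-degree bounded. The formulation in \cite{DCZ} also permits negative weights and unbounded out-degree. Appendix~\ref{app:ftc} shows that this relaxed problem has a simple solution, using two hubs, for every $\nu\ge3$, and that $\nu=2$ is impossible for $n=3$.

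\subsection{One-peer schedules of constant period}

A \emph{gossip step} of weight $\theta\in[0,1]$ replaces the values $(x,x')$ of two agents with
\[
\big((1-\theta)x+\theta x',\ \theta x+(1-\theta)x'\big).
\]
The weight $\theta=1$ gives a swap. A \emph{one-peer round} on a graph performs gossip steps on the edges of a matching. Its matrix is symmetric and doubly stochastic.

\begin{theorem}\label{thm:periodic}
There is an absolute constant $p$ with the following property. For every $n\ge2$, there are a graph on $n$ agents with maximum degree at most three, and one-peer rounds $W^{(0)},\dots,W^{(p-1)}$ on it, such that $M=W^{(p-1)}\cdots W^{(0)}$ satisfies
\[
\rho(M)\le\tfrac14\qquad\text{and}\qquad M^{\lceil\log_2n\rceil}=J.
\]
\end{theorem}

Degree three is best possible, since a connected graph of maximum degree two has diameter at least $\lfloor n/2\rfloor$. The number of rounds has optimal order by Proposition~\ref{prop:nec}(a).

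\begin{proof}
We start with two observations. First, any $r$ agents can be averaged exactly by a number of gossip steps that depends only on $r$. Inductively, average the first $r-1$. Let one of them gossip with the last agent with weight $(r-1)/r$, which gives the last agent the mean. Then average the first $r-1$ again.

Second, in a connected graph on $r$ agents, a gossip step between any two agents takes at most $2r$ rounds. Swap one value along a path until it is next to the other, perform the step, and undo the swaps.

Put $q=1024$. For $n<16q$, these observations give $M=J$ on a path in a bounded number of rounds. Identity rounds can be added to reach a common period. Assume from now on that $n\ge16q$.

\emph{The network.} Choose $N=2^t$ with $8q\le n/N<16q$, so $t\ge1$. Let $Q$ be the multiple of $q$ for which $\kappa=n/N-Q$ lies in $[q,2q)$. Then $7q\le Q\le14q$. Lemma~\ref{lem:carry} gives numbers $m_j,e_j$ with $2\le m_j\le2q+1<Q$. At each vertex $v$, place a group of $Q$ \emph{active} agents $(v,1),\dots,(v,Q)$ and $m_{j(v)}$ \emph{reserve} agents. The total is $QN+\kappa N=n$.

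Take $R$ from Lemma~\ref{lem:core} with $s=2$ and $g=256$, so that $\rho(R)\le1/8$. The matrix $qR$ is integral and nonnegative, with row and column sums $q$. By K\H{o}nig's theorem, it is a sum of permutation matrices $P_1,\dots,P_q$. Each $P_l$ is a product of two involutions, since a cyclic shift is a product of two reflections. Let $\mathcal H$ be the graph on $[N]$ formed by the tree edges and the pairs exchanged by these involutions. It is a union of at most $2q+3$ matchings.

Join the agents of each group in a path. For every edge of $\mathcal H$, add a link between the two groups, using each agent for at most one such link. This is possible because $Q\ge2q+3$. The resulting network has maximum degree at most three.

Consider any set of disjoint gossip steps, each inside a group or between groups adjacent in $\mathcal H$. Split it into at most $2q+4$ batches, one for each matching and one for the steps inside groups. A batch acts on disjoint connected subgraphs of bounded size. By the second observation, the whole set can be executed in a bounded number of rounds.

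\emph{Three operations.} Each of the following therefore takes a bounded number of rounds.

Operation $\mathsf A$ averages the active agents of each group, and separately its reserve agents. The state is then described by $y,z\in\R^N$, the active and reserve values.

Operation $\mathsf S$ applies $P_l$ to the values of the agents $\{(v,a):v\in[N]\}$, for every position $a$, where $l\equiv a\pmod q$. It then applies $\mathsf A$. It maps $(y,z)$ to $(Ry,z)$.

Operation $\mathsf X_\theta$ has three stages. Here $j=j(v)$.
\begin{enumerate}
\item For $a=1,\dots,m_j$, the $a$th reserve agent at $v$ gossips with $(v,a)$ with weight $\theta$. The reserve agents now hold $z^+=(1-\theta)z+\theta y$. Their partners hold $y'=(1-\theta)y+\theta z$.
\item If $w$ is the $a$th child of $v$, where $a\in\{1,2\}$, then $(v,a)$ gossips with $(w,Q)$ with weight $e_j$. These pairs are disjoint. Since $2\le m_i<Q$ for all $i$, the two agents hold $y'(v)$ and $y(w)$ beforehand.
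\item Apply $\mathsf A$.
\end{enumerate}
Summing the active values at $v$ gives
\[
Qy^+(v)=m_jy'(v)+(Q-m_j)y(v)+e_{j-1}\big(y'(v^-)-y(v)\big)+e_j\sum_{w\text{ child of }v}\big(y(w)-y'(v)\big).
\]
By \eqref{eq:carry} and \eqref{eq:K0}, this reads
\begin{equation}\label{eq:X}
Qy^+=K_0y'+K_2y,\qquad(K_2y)(v)=(Q-m_j-e_{j-1})y(v)+e_j\sum_{w\text{ child of }v}y(w).
\end{equation}
The matrix $K_2$ is radial with row sums $Q-\kappa$. In particular, if $y$ and $z$ are constant and $\theta^*=Q/(Q+\kappa)$, then $\mathsf X_{\theta^*}$ produces
\begin{equation}\label{eq:merge}
y^+=z^+=\frac{Qy+\kappa z}{Q+\kappa}.
\end{equation}
One period is $M=\mathsf X_{\theta^*}\mathsf S\,\mathsf X_1\mathsf S\,\mathsf A$.

\emph{Finite-time consensus.} Suppose that $y,z\in U_i$ after $\mathsf A$. By \eqref{eq:X} and Lemmas~\ref{lem:core} and~\ref{lem:radial}, the pair $(y,z)$ moves through the spaces
\[
U_i\times U_i\xrightarrow{\ \mathsf S\ }U_{i+2}\times U_i\xrightarrow{\ \mathsf X_1\ }U_i\times U_{i+2}\xrightarrow{\ \mathsf S\ }U_{i+2}\times U_{i+2}\xrightarrow{\ \mathsf X_{\theta^*}\ }U_{i+1}\times U_{i+2}.
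\]
Each period thus raises $i$ by at least one. In period $t$, both vectors are constant before the last operation, and \eqref{eq:merge} gives consensus. All rounds preserve the sum, so $M^t=J$. Finally, $t\le\log_2n$.

\emph{Consensus rate.} Each occurrence of $\mathsf S$ follows $\mathsf A$. It may therefore be replaced in $M$ by $(R\otimes J_Q)\oplus I$, where the identity acts on the reserve agents. Let $M_\infty$ be the product obtained by then replacing $R$ with $J_N$. In $M_\infty$, the first such factor makes $y$ constant, $\mathsf X_1$ makes $z$ constant, and the second makes $y$ constant again. By \eqref{eq:merge}, $M_\infty=J$. All factors have spectral norm at most one, so $\|M-M_\infty\|_2\le2\rho(R)\le1/4$.
\end{proof}

\section{Algorithm description}\label{sec:alg}

We return to problem \eqref{eq:prob}. Let $W$ be the matrix of Theorem~\ref{thm:static} with $b=2$ and $g=64$. Its degree is bounded by an absolute constant, and
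\begin{equation}\label{eq:topology}
\rho(W)\le\tfrac14,\qquad W^\tau=J,\qquad\tau=\lceil\log_2n\rceil.
\end{equation}
Let the rows of $X^k\in\R^{n\times d}$ be the iterates $x_i^k$. Let row $i$ of $G^k$ be a stochastic gradient of $f_i$ at $x_i^k$. All agents start from the same point $x^0$. With $X^{-1}=X^0$ and $G^{-1}=0$, consider
\begin{equation}\label{eq:alg}
X^{k+1}=2WX^k-BX^{k-1}-\alpha C(G^k-G^{k-1}),\qquad k\ge0.
\end{equation}
Three choices of $(B,C)$ give standard methods.
\begin{itemize}
\item $(W^2,W)$ is Gradient Tracking in the form used in \cite{NJYU}, with the tracking variable eliminated.
\item $(W,W)$ is Exact Diffusion \cite{ED}.
\item $(W,I)$ is EXTRA \cite{EXTRA}.
\end{itemize}
In the last two cases, $W$ takes the place of the matrix written there as the average of the identity and a mixing matrix.

Inserting a time-varying finite-time consensus sequence into the last two recursions can make them unstable. Take the one-peer hyper-cube on $2^\tau$ agents and the $\pm1$ vector given by one binary digit. This vector is annihilated in one round per period and fixed in the others. Without the gradient term, its coefficient obeys $a_{k+1}=0$ in that round and $a_{k+1}=2a_k-a_{k-1}$ otherwise. The coefficient is multiplied by $-(\tau-1)$ in each period, so it grows when $\tau\ge3$.

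\section{Algorithm analysis}\label{sec:analysis}

\subsection{Assumptions}

\begin{assumption}\label{ass}
Each $\nabla f_i$ is $L$-Lipschitz, and $\Delta=f(x^0)-\inf f$ is finite. Conditionally on the past, the rows of $G^k$ are independent, and row $i$ has mean $\nabla f_i(x_i^k)$ and mean squared error at most $\sigma^2$.
\end{assumption}

Write $\bar x^k=\frac1n\sum_ix_i^k$, $\widehat X^k=(I-J)X^k$, and $\zeta^2=\frac1n\sum_i\|\nabla f_i(x^0)-\nabla f(x^0)\|^2$. The number $\zeta$ concerns only the starting point.

\subsection{Convergence analysis}

\begin{theorem}\label{thm:opt}
Let \eqref{eq:topology} and Assumption~\ref{ass} hold, and let $0<\alpha\le1/(16L)$. For each of the three methods and every $T\ge1$,
\[
\frac1T\sum_{k=0}^{T-1}\Ex\|\nabla f(\bar x^k)\|^2\le\frac{2\Delta}{\alpha T}+\frac{\alpha L\sigma^2}n+192\alpha^2L^2\Big(9\sigma^2+\frac{\zeta^2}T\Big).
\]
Moreover, the disagreement $\widehat X^{k+1}$ is a linear function of the last $2\tau$ gradient matrices alone.
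\end{theorem}

The proof is in Appendix~\ref{app:opt}. For $\Delta>0$, choose $\alpha$ as the smallest of $1/(16L)$, $(n\Delta/(L\sigma^2T))^{1/2}$ and $(\Delta/(L^2\sigma^2T))^{1/3}$. The bound becomes
\begin{equation}\label{eq:rate}
O\bigg(\Big(\frac{L\Delta\sigma^2}{nT}\Big)^{1/2}+\Big(\frac{L\Delta\sigma}T\Big)^{2/3}+\frac{L\Delta+\zeta^2}T\bigg).
\end{equation}

\subsection{Discussion and comparison with other analyses}

The bound of \cite{NJYU} for Gradient Tracking has the same leading term as \eqref{eq:rate}. Its second and third terms carry factors $\tau$ and $\tau^2$, and a warm-up phase removes the initial disagreement. The factors of $\tau$ are absent from \eqref{eq:rate} because $\rho(W)\le1/4$. Any matrix with that consensus rate gives the same bound, and estimates of this type are known \cite{Song,AY}. Theorem~\ref{thm:static} shows that such bounds are compatible with exact averaging and bounded degree, for every $n$. Exact averaging adds the last assertion of Theorem~\ref{thm:opt}.

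\section{Conclusions and future work}

For every number of agents and every number of rounds, a fixed graph attains the optimal degree for finite-time consensus up to a constant factor. Symmetric one-peer communication needs only a constant period and three links per agent.

We have not optimized the constants, and the period in Theorem~\ref{thm:periodic} is large. For small networks, the earlier time-varying topologies remain cheaper. Two questions are left open. The least degree at which a fixed doubly stochastic matrix with finite-time consensus exists for all $n$ lies between $3$ and $54$, and we do not know its value. We also do not know whether degree $\nu$ allows both $\rho(W)=O(\nu^{-1/2})$ and $\tau=O(\log_\nu n)$. Theorem~\ref{thm:static} attains each separately and interpolates between them through $b$ and $g$.

\appendix

\section{Supplementary materials for Section~\ref{sec:ftc}}\label{app:ftc}

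\begin{proof}[Proof of Proposition~\ref{prop:nec}]
Each row of $W$ has squared norm at least $1/\nu$. Hence $\|W-J\|_F^2=\|W\|_F^2-1\ge n/\nu-1$. Since $\rank(W-J)=\rank W-1$, inequality \eqref{eq:rank} follows.

For (a), a row of the product has at most $\nu^\tau$ nonzero entries. For (b), the entries $q^\tau/n$ of $(qW)^\tau$ are integers. For (c), the matrix $W-J$ is normal and nilpotent, and hence zero.

For (d), suppose there is no such cycle. A closed walk of length at most four then crosses each edge equally often in both directions. So the symmetric matrix $S$ with $S_{ij}=\sqrt{W_{ij}W_{ji}}$ has $\tr S^k=\tr W^k=1$ for $1\le k\le4$. Its eigenvalues must be $1,0,\dots,0$. Thus $S=vv\tran$ for a nonnegative unit vector $v$. The arithmetic--geometric mean inequality gives $v\tran Wv\ge v\tran Sv=1$. As $\|W\|_2=1$, we get $Wv=v$, and so $v=Jv$. Then $S=J$ and the graph is complete, a contradiction.
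\end{proof}

\paragraph{Negative weights and unbounded out-degree}
Suppose that $W$ may be any real matrix with row and column sums $1$ and at most $\nu$ nonzero entries per row. For $\nu\ge3$, arrange agents $1,\dots,n-1$ in a tree with root $1$ and at most $\nu-2$ children per agent. Give agent $n$ no children, and set
\[
x_i^+=x_n+\frac{x_1-x_n}n+\sum_{c\text{ child of }i}(x_c-x_n).
\]
This update preserves the sum. The differences $\delta_i=x_i-x_n$ obey $\delta_i^+=\sum_c\delta_c$, so they vanish after finitely many rounds. Agents $1$ and $n$, however, must transmit to everyone.

For $\nu=2$ and $n=3$, no solution exists. Such a $W$ would be singular, have trace $1$, and have a zero in each row. Choose one zero per row. If they lie in distinct columns, the line sums force $|\det W|=a^3+(1-a)^3>0$ for some real $a$. Otherwise some column has two zeros and an entry $1$, and the row of that entry is a unit vector. The remaining $2\times2$ block is singular with line sums $1$, so it equals $J_2$. The trace is then $2$ or $1/2$.

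\section{Supplementary materials for Section~\ref{sec:analysis}}\label{app:opt}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Let $H^k$ have rows $\nabla f_i(x_i^k)$. Let $\bar g^k$ and $\bar h^k$ be the averages of the rows of $G^k$ and $H^k$. Averaging \eqref{eq:alg} and using induction gives $\bar x^{k+1}=\bar x^k-\alpha\bar g^k$. Define
\[
u^2=\sum_{k=0}^{T-1}\Ex\|\widehat X^k\|_F^2,\qquad w^2=\sum_{k=0}^{T-1}\Ex\|\bar h^k\|^2,\qquad v^2=\sum_{k=0}^{T-1}\Ex\|(I-J)(G^k-G^{k-1})\|_F^2.
\]
These quantities are finite by Assumption~\ref{ass} and induction on $k$.

\emph{Consensus inequality.} We have $\widehat X^0=\widehat X^{-1}=0$ and
\begin{equation}\label{eq:hat}
\widehat X^{k+1}=2(W-J)\widehat X^k-(B-J)\widehat X^{k-1}-\alpha C(I-J)(G^k-G^{k-1}).
\end{equation}
Here $\|W-J\|_2\le\frac14$, $\|B-J\|_2\le\frac14$ and $\|C\|_2=1$. Minkowski's inequality gives $u\le\frac34u+\alpha v$.

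To bound $v$, note that $\|(I-J)H^0\|_F=\sqrt n\,\zeta$ and that, for $k\ge1$,
\[
\|H^k-H^{k-1}\|_F\le L\big(\|\widehat X^k\|_F+\|\widehat X^{k-1}\|_F+\alpha\sqrt n\,\|\bar g^{k-1}\|\big).
\]
Also $\Ex\|G^k-H^k\|_F^2\le n\sigma^2$ and $\Ex\|\bar g^k-\bar h^k\|^2\le\sigma^2/n$. Minkowski's inequality now yields
\[
v\le\sqrt n\,\zeta+2Lu+\alpha L\big(\sqrt n\,w+\sigma\sqrt T\big)+2\sigma\sqrt{nT}.
\]
Since $\alpha L\le1/16$, we obtain $u\le8\alpha\sqrt n\,(\zeta+\alpha Lw+3\sigma\sqrt T)$. Therefore
\begin{equation}\label{eq:cons}
u^2/n\le192\alpha^2\big(\zeta^2+\alpha^2L^2w^2+9\sigma^2T\big).
\end{equation}

\emph{Descent inequality.} Smoothness and unbiasedness give the standard estimate
\begin{align*}
\Ex f(\bar x^{k+1})\le{}&\Ex f(\bar x^k)-\frac\alpha2\Ex\|\nabla f(\bar x^k)\|^2-\frac{\alpha(1-\alpha L)}2\Ex\|\bar h^k\|^2\\
&+\frac\alpha2\Ex\|\bar h^k-\nabla f(\bar x^k)\|^2+\frac{\alpha^2L\sigma^2}{2n}.
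\end{align*}
Use $\|\bar h^k-\nabla f(\bar x^k)\|^2\le L^2\|\widehat X^k\|_F^2/n$ and sum over $k$ to get
\[
\sum_{k=0}^{T-1}\Ex\|\nabla f(\bar x^k)\|^2+(1-\alpha L)w^2\le\frac{2\Delta}\alpha+\frac{L^2u^2}n+\frac{\alpha L\sigma^2T}n.
\]
Insert \eqref{eq:cons}. The terms in $w^2$ can be dropped, because $192\alpha^4L^4\le1-\alpha L$. Dividing by $T$ proves the bound.

\emph{Dependence on recent gradients.} Solving \eqref{eq:hat} gives
\[
\widehat X^{k+1}=-\alpha\sum_{l=0}^k\Phi_lC(I-J)(G^{k-l}-G^{k-l-1}),
\]
where $\Phi_{-1}=0$, $\Phi_0=I$ and $\Phi_{l+1}=2(W-J)\Phi_l-(B-J)\Phi_{l-1}$. The matrix $B-J$ equals $W-J$ or $(W-J)^2$. By induction, $\Phi_l$ is a polynomial in $W-J$ divisible by $(W-J)^{\lceil l/2\rceil}$. Since $(W-J)^\tau=0$, we have $\Phi_l=0$ for $l\ge2\tau-1$. Only $G^{k-2\tau+1},\dots,G^k$ remain.
\end{proof}

\end{document}
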